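\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

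\title[Cubic maps from abelian surfaces]
{A Short Proof of the Classification of Abelian Surfaces of Degree of Irrationality Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Jiang, and Yang showed that the complex abelian surfaces with a
rational map of degree three onto $\PP^2$ are those carrying a
polarization of type $(1,d)$ with $d\mid 6$. We give a short proof of both
implications. On a genus-two Jacobian we write down a cubic map as a pair
of explicit symmetric functions, and taking a cube root of one of them
settles type $(1,3)$. No moduli space, degeneration, or resolution of base
points is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{degree of irrationality} $\irr(X)$ of an $n$-dimensional complex
projective variety $X$, which goes back to Heinzer and Moh
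\cite{HeinzerMoh}, is the least degree of a dominant rational map
$X\dashrightarrow\PP^n$. Every abelian surface $A$ satisfies
\begin{equation}\label{eq:bounds}
 3\leq\irr(A)\leq4 .
\end{equation}
The lower bound is due to Alzati and Pirola \cite{AlzatiPirola}, and the
upper bound to Chen \cite{Chen} and Chen--Stapleton
\cite[Corollary~D]{ChenStapleton}.

The value three was obtained by Tokunaga and Yoshihara
\cite{TokunagaYoshihara} for surfaces containing a smooth curve of genus
three, by Moretti \cite{Moretti} for general surfaces of type $(1,6)$, and
by Lee \cite{Lee} for products of elliptic curves. In the other direction,
Martin \cite{Martin} found the value four for very general surfaces of type
$(1,d)$ with $d\nmid6$. Huang, Jiang, and Yang, who treated products
independently of Lee, gave the full classification.

\begin{theorem}[{\cite[Theorem~1.1]{HJY}}]\label{thm:main}
For a complex abelian surface $A$, the following are equivalent.
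\begin{enumerate}[(a)]
\item Some dominant rational map $A\dashrightarrow\PP^2$ has degree three.
\item $A$ carries a polarization of type $(1,1)$, $(1,2)$, $(1,3)$, or
$(1,6)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:irr}
One has $\irr(A)=3$ when \textup{(b)} holds, and $\irr(A)=4$ when it fails.
\end{corollary}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. It relies only on textbook facts about curves,
surfaces, abelian varieties, and positive definite quadratic forms. We
outline it and compare it with \cite{HJY}, the only earlier proof we know.

For the necessary condition we keep the strategy of \cite{HJY}. A cubic map
gives an integral operator of trace twelve; this is Martin's obstruction.
The Hodge index theorem on the Galois closure then bounds the determinant
of a sublattice of $\NS(A)$. Our version of the argument, in
Section~\ref{sec:necessary}, treats cyclic and non-Galois maps together and
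does not use the classification of surfaces of Picard number four. One
short lemma (Section~\ref{sec:lattice}) replaces the separate analyses of
binary and ternary forms in \cite[Section~9]{HJY}.

The main change is in the sufficient condition. A genus-two curve $C$ has a
function $z$ with divisor $3p-3q$, where $p\ne q$. If $p$ and $q$ are not
conjugate, choose a hyperelliptic coordinate $x$ with a zero at $p$ and a
pole at $q$. We show that
\[
 \Sym^2C\dashrightarrow\C^2,\qquad
 P_1+P_2\longmapsto\bigl(x(P_1)x(P_2),\ z(P_1)z(P_2)\bigr)
\]
has degree three. If they are conjugate, one takes $x$ with poles at $p$
and $q$ and uses $x(P_1)+x(P_2)$ as first coordinate. A single computation
covers both cases (Section~\ref{sec:common}).

A surface of type $(1,3)$ is an \'etale triple cover of a principally
polarized surface. We arrange for this cover to be given by a cube root of
the second coordinate, and then the cubic map lifts to it by base change
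(Section~\ref{sec:13}). In \cite{HJY} the surface is instead written as a
\emph{quotient} of a principally polarized surface. That route requires an
equivariant map, which for special torsion points is obtained by
degeneration in a moduli space with level structure.

For types $(1,2)$ and $(1,6)$ the maps are the known ones
(Sections~\ref{sec:12} and~\ref{sec:16}). We describe Moretti's map in terms
of curves through two points. Once the other three types are excluded, its
fibers can be counted directly, with no need for vector bundles or for a
separate study of the case where the image is a curve.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work over $\C$. A \emph{cubic map} is a dominant rational map of degree
three to $\PP^2$. We bound degrees by counting points: if a rational map
from an irreducible surface to $\PP^2$ restricts, on a dense open set, to a
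morphism whose fibers have at most $n$ points, then it is dominant of degree
at most $n$. The determinant of a lattice is that of its Gram matrix.

\subsection{Polarizations on abelian surfaces}

Let $A$ be an abelian surface. The following facts can be found in
\cite{BL}. The lattice $H^2(A,\Z)=\bigwedge^2H^1(A,\Z)$ is even and
unimodular of rank six. Its sublattice $\NS(A)=H^2(A,\Z)\cap H^{1,1}(A)$ has
signature $(1,\rho-1)$ with $\rho\leq4$. Effective divisors are nef, and a
class in $\NS(A)$ of positive square is ample up to sign. An ample line
bundle $L$ of type $(d_1,d_2)$, where $d_1\mid d_2$, has
$h^0(L)=L^2/2=d_1d_2$. Hence, for squarefree $d\geq1$,
\begin{equation}\label{eq:type}
 A\text{ has a polarization of type }(1,d)
 \iff D^2=2d\text{ for some }D\in\NS(A).
\end{equation}

\begin{lemma}\label{lem:standard}
Let $L$ be an ample line bundle of type $(1,d)$ on $A$.
\begin{enumerate}[(i)]
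\item If $d=1$, then $A$ is a product of two elliptic curves or the Jacobian
of a smooth curve of genus two.
\item If $d=2$ and $A$ is not a product of two elliptic curves, then the
pencil $|L|$ has no fixed component and its general member is smooth.
\item If $d=3$, there is an isogeny $A\to J$ of degree three onto a
principally polarized surface.
\item If $d=6$, there are an isogeny $\pi:A'\to A$ of degree two and an
ample line bundle $M$ of type $(1,3)$ on $A'$ with $2M=\pi^*L$ in $\NS(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[Corollary~11.8.2]{BL}, and for (ii) see
\cite[Lemma~10.1.1 and Proposition~10.1.3]{BL}. Let $e_1,e_2,f_1,f_2$ be a
symplectic basis of the period lattice for the Riemann form $E$ of $L$, with
$E(e_1,f_1)=1$ and $E(e_2,f_2)=d$. For (iii), replace $e_2$ by $e_2/3$. For
(iv), replace $e_1$ by $2e_1$ and $E$ by $E/2$.
\end{proof}

\subsection{The Galois closure}\label{subsec:galois}

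Let $\varphi:A\dashrightarrow\PP^2$ be dominant of degree $n$, and let $G$
be the group of the Galois closure of $\C(A)/\C(\PP^2)$. Let $S$ be the
minimal resolution of the normalization of $\PP^2$ in this closure, so that
$G$ acts on $S$. The $n$ embeddings of $\C(A)$ over $\C(\PP^2)$ give
dominant maps
\[
 q_1,\dots,q_n:S\longrightarrow A
\]
of degree $\delta=|G|/n$, permuted transitively by $G$. They are morphisms
because $S$ is smooth and $A$ is an abelian variety. The next lemma is well
known; compare \cite{AlzatiPirola} and \cite[Lemma~3.5]{Chen}.

\begin{lemma}\label{lem:lower}
Every holomorphic form $\omega$ of positive degree on $A$ satisfies
$\sum_iq_i^*\omega=0$. Moreover $n\geq3$.
\end{lemma}

\begin{proof}
The sum is the pullback of the trace of $\omega$ along $\varphi$. This trace
is a holomorphic form on $\PP^2$, so it vanishes. As $q_1^*$ is injective on
forms, $n\neq1$. If $n=2$, then $q_2^*=-q_1^*$ on one-forms. Taking wedge
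products gives $q_2^*=q_1^*$ on two-forms, and the sum would not vanish.
\end{proof}

Thus any dominant rational map $A\dashrightarrow\PP^2$ of degree at most
three is a cubic map.

\section{The necessary condition}\label{sec:necessary}

\subsection{The operator attached to a cubic map}

Let $\varphi$ be a cubic map, with notation as in
Subsection~\ref{subsec:galois}. Either $G=\Z/3\Z$ and $\delta=1$, or $G=S_3$
and $\delta=2$. On $H^2(A,\R)$ define
\[
 u=q_1^*+q_2^*+q_3^*,\qquad
 T=\delta^{-1}q_{1*}u
  =1+\delta^{-1}(q_{1*}q_2^*+q_{1*}q_3^*).
\]
A class $u\xi$ is $G$-invariant, so $u\xi\cdot q_i^*\xi'$ does not depend on
$i$. By the projection formula,
\begin{equation}\label{eq:pairing}
 u\xi\cdot u\xi'=3\,u\xi\cdot q_1^*\xi'=3\delta\;T\xi\cdot\xi'.
\end{equation}
In particular $T$ is self-adjoint. In the following proposition, (ii) is a
form of Martin's computation \cite[Proposition~2.1]{Martin}, and (iii)
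corresponds to \cite[Proposition~3.3]{HJY}.

\begin{proposition}\label{prop:T}
The operator $T$ has the following properties.
\begin{enumerate}[(i)]
\item It maps $H^2(A,\Z)$ into $\NS(A)$, and ample classes to ample classes.
\item Its trace is $12$.
\item On $\NS(A)_\R$, the quadratic form $TD\cdot D$ has positive index one
and satisfies $TD\cdot D\geq3D^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\delta=2$, the transposition fixing $q_1$ shows that
$q_{1*}q_2^*=q_{1*}q_3^*$. Hence $T$ is integral for both values of
$\delta$. By Lemma~\ref{lem:lower} it kills $H^{2,0}\oplus H^{0,2}$. Being
self-adjoint, it therefore has image in $H^{1,1}$. If $H$ is an ample class,
then $H$ is effective, so $\delta(TH-H)$ is effective and hence nef. Thus
$TH$ is ample.

(ii) Take a basis $e_1,\dots,e_4$ of $H^1(A,\Z)$ with
$\int_Ae_1e_2e_3e_4=1$, and consider the binary quartic
\[
 F(X,Y)=\int_S\prod_{k=1}^4\bigl(X\,q_1^*e_k+Y\,q_2^*e_k\bigr).
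\]
The coefficient of $X^4$ is $\delta$. The products $e_I=e_ie_j$, for
$I=\{i<j\}$, form a basis of $H^2(A,\Z)$. The dual basis $e_I^\vee$ consists
of the signed complementary products. So the coefficient of $X^2Y^2$ is
\[
 \sum_Iq_1^*e_I\cdot q_2^*e_I^\vee=\tr(q_{1*}q_2^*\mid H^2).
\]
Some element of $G$ carries $(q_1,q_2)$ to $(q_2,q_3)$, and
$q_3^*=-q_1^*-q_2^*$ on $H^1$ by Lemma~\ref{lem:lower}. Therefore
$F(X,Y)=F(-Y,X-Y)$. The eigenvalues of this substitution are the two
primitive cube roots of unity, so its invariant quartics form a
one-dimensional space. It follows that
\[
 F=\delta\,(X^2-XY+Y^2)^2,
\]
and $q_{1*}q_2^*$ has trace $3\delta$. The same holds for $q_{1*}q_3^*$, and
$\tr T=6+3+3$.

(iii) Let $H$ be ample. By (i) and \eqref{eq:pairing} we have $(uH)^2>0$,
and the claim on the index follows from \eqref{eq:pairing} and the Hodge
index theorem on $S$. Also by \eqref{eq:pairing}, the class $3q_1^*D-uD$ is
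orthogonal to $uH$. Hence
\[
 0\geq(3q_1^*D-uD)^2=3\delta\,(3D^2-TD\cdot D).\qedhere
\]
\end{proof}

\subsection{A sublattice of small determinant}

As in \cite[Proposition~9.4]{HJY}, we pass to the saturated image of the
operator and estimate its eigenvalues.

\begin{proposition}\label{prop:sublattice}
Let $\Lambda\subset\NS(A)$ be the saturation of $T(H^2(A,\Z))$ in
$H^2(A,\Z)$, and let $s\leq4$ be its rank. Then $\Lambda$ has signature
$(1,s-1)$, the greatest common divisor of the integers $D^2/2$ for
$D\in\Lambda$ divides $6$, and
\[
 |\det\Lambda|\leq3^{s-1}(15-3s).
\]
\end{proposition}

\begin{proof}
The lattice $\Lambda$ contains an ample class, so it is nondegenerate of
signature $(1,s-1)$. Self-adjointness gives $\ker T=\Lambda_\R^\perp$. Thus
$T$ restricts to an automorphism of $\Lambda_\R$ of trace $12$. Since
$\Lambda$ is saturated in a unimodular lattice, every vector of the dual
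lattice $\Lambda^*$ is the orthogonal projection of an integral class.
Consequently $T(\Lambda^*)\subset\Lambda$.

Fix a basis of $\Lambda$ with Gram matrix $Q$, and from now on let $T$ denote
the matrix of the restriction. We have shown that $B=TQ^{-1}$ is a
nonsingular symmetric integral matrix. In particular
$|\det Q|\leq|\det T|$. If $c$ divides all the integers $D^2/2$, then
$2c\mid Q_{ii}$ and $c\mid Q_{ij}$, so $2c$ divides
\[
 \sum_iB_{ii}Q_{ii}+2\sum_{i<j}B_{ij}Q_{ij}=\tr(BQ)=12 .
\]

It remains to bound $\det T$. By Proposition~\ref{prop:T}(iii), the
symmetric matrix $R=QT$ has at most one positive eigenvalue, and $P=R-3Q$ is
positive semidefinite. The matrix
\[
 1-3T^{-1}=R^{-1}P
\]
has the same characteristic polynomial as $P^{1/2}R^{-1}P^{1/2}$, which is
symmetric with at most one positive eigenvalue. Hence the eigenvalues of $T$
are real, and $s-1$ of them, say $\mu_1,\dots,\mu_{s-1}$, satisfy
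$1-3/\mu_i\leq0$, that is, $0<\mu_i\leq3$. Therefore
\[
 \det T=\mu_1\cdots\mu_{s-1}\,(12-\mu_1-\dots-\mu_{s-1}).
\]
On the cube $[0,3]^{s-1}$ the last factor is at least $3$, so this
expression is nonnegative and nondecreasing in each $\mu_i$. Its maximum is
$3^{s-1}(15-3s)$.
\end{proof}

\begin{theorem}\label{thm:necessary}
An abelian surface with a cubic map has a polarization of type $(1,d)$ for
some $d\mid6$.
\end{theorem}

\begin{proof}
For $s=2,3,4$ the bound in Proposition~\ref{prop:sublattice} is $27,54,81$.
Lemma~\ref{lem:lattice} of the appendix thus gives $D\in\Lambda$ with
$D^2/2\in\{1,2,3,6\}$. Now use \eqref{eq:type}.
\end{proof}

\section{Two cubic constructions}\label{sec:common}

We construct cubic maps on products and on Jacobians, keeping track of the
divisor of one coordinate.

\begin{definition}
Let $J$ be an abelian surface and let $\eta\in\Pic^0(J)$ have order three. A
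pair $(a,b)$ of rational functions on $J$ is \emph{adapted to $\eta$} if it
defines a cubic map $J\dashrightarrow\C^2\subset\PP^2$ and
$\divisor(b)=3D$ for a divisor $D$ with $\cO_J(D)\simeq\eta$.
\end{definition}

\subsection{The construction on a product}

Cubic maps on a product are obtained in \cite{Lee} and
\cite[Proposition~4.1]{HJY} by multiplying the coordinates of two plane
cubics. We use the same idea in Weierstrass coordinates, where the fibers
can be read off directly.

\begin{proposition}\label{prop:product}
Let $\alpha,\alpha'$ be line bundles of order three on elliptic curves
$E,E'$. Then $E\times E'$ has a pair adapted to $\alpha\boxtimes\alpha'$.
\end{proposition}

\begin{proof}
Write $\alpha=\cO_E([0]-[p])$ and $\alpha'=\cO_{E'}([p']-[0])$, with $p,p'$
of order three. Choose functions $x,z$ on $E$ with
\[
 \divisor(x)=[p]+[-p]-2[0],\qquad \divisor(z)=3[p]-3[0].
\]
Then $1,x,z$ is a basis of $H^0(E,\cO_E(3[0]))$, and $(x,z)$ embeds
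$E\setminus\{0\}$ in $\C^2$. The function $w=x^3/z$ has divisor
$3[-p]-3[0]$, so
\[
 w=c_0+c_1x+c_2z,\qquad c_0=w(p)\neq0 .
\]
Define $x',z',w',c_i'$ in the same way from $(E',p')$, and put
\[
 a=x'/x,\qquad b=z'/z .
\]
The divisor of $b$ has the required form, and $a^3/b=w'/w$.

Let $U\subset E\times E'$ be the dense open set where $x,x'$ are finite and
nonzero and $c_0w'\neq c_0'w$. Let $(P,P')\in U$ lie over $(a_0,b_0)$. The
relations $x'(P')=a_0x(P)$ and $z'(P')=b_0z(P)$ show that $P$ determines
$P'$. They also show that $P$ is a zero of
\[
 c_0'+c_1'a_0x+c_2'b_0z-\frac{a_0^3}{b_0}\,(c_0+c_1x+c_2z)
 \in H^0(E,\cO_E(3[0])).
\]
By the choice of $U$, the constant coefficient of this function is nonzero.
It therefore has at most three zeros, and $(a,b)$ is a cubic map.
\end{proof}

\subsection{The construction on a Jacobian}

Equations \eqref{eq:model} below are a form of the classical model
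$y^2=G(x)^2+\lambda H(x)^3$ of a genus-two curve with a three-torsion class;
see for instance \cite{BFT}.

\begin{proposition}\label{prop:jacobian}
Let $J$ be the Jacobian of a smooth curve $C$ of genus two. For every
$\eta\in\Pic^0(J)$ of order three, $J$ has a pair adapted to $\eta$.
\end{proposition}

\begin{proof}
Let $\iota$ be the hyperelliptic involution. The morphism $\Sym^2C\to J$,
$P_1+P_2\mapsto P_1+P_2-K_C$, is birational. For $p\in C$, the image
$\Theta_p$ of the curve $p+C$ is a theta divisor, and $\Theta_p$ is the
translate of $\Theta_q$ by $p-q$. Hence the isomorphism $J\to\Pic^0(J)$
given by the principal polarization sends $q-p$ to
$\cO_J(\Theta_p-\Theta_q)$. Every $t\in J$ has the form $q-p$, because by
Riemann--Roch $K_C+t$ is equivalent to an effective divisor $q+\iota p$. We
may thus choose $p,q$ with
\[
 \cO_J(\Theta_p-\Theta_q)\simeq\eta ,
\]
and then $p-q$ has order three.

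Choose $z\in\C(C)$ with divisor $3p-3q$, and put $w=\iota^*z$. The ratio
$z/w$ is not constant, since otherwise $\iota$ would fix $p$ and $q$, giving
$2p\sim2q$. Take a hyperelliptic coordinate $x$ with $x(q)=\infty$ and
$x(p)\in\{-1,\infty\}$. Set $\varepsilon=1$ if $x(p)=-1$, and
$\varepsilon=0$ if $x(p)=\infty$. In both cases $1+\varepsilon x$ has
divisor $p+\iota p-q-\iota q$. The function $z+w$ is $\iota$-invariant, with
poles bounded by $3q+3\iota q$. After rescaling $z$ we therefore have
\begin{equation}\label{eq:model}
 zw=(1+\varepsilon x)^3,\qquad z+w=g(x),
\end{equation}
where $g$ is a polynomial of degree at most three.

Write $x_i,z_i,w_i$ for the pullbacks to $C\times C$ from the $i$-th factor.
The symmetric functions
\[
 a=x_1+x_2+\varepsilon x_1x_2,\qquad b=z_1z_2,\qquad c=w_1w_2
\]
are rational functions on $J$. They satisfy
$\divisor(b)=3(\Theta_p-\Theta_q)$ and
\begin{equation}\label{eq:solve}
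 x_2=\frac{a-x_1}{1+\varepsilon x_1},\qquad
 z_2=\frac b{z_1},\qquad
 c=\frac{(1+\varepsilon a)^3}{b}.
\end{equation}
Multiplying $z_2+w_2=g(x_2)$ by $z_1w_1=(1+\varepsilon x_1)^3$ gives
\begin{equation}\label{eq:key}
 b\,w_1+c\,z_1
 =(1+\varepsilon x_1)^3\,g\Bigl(\frac{a-x_1}{1+\varepsilon x_1}\Bigr).
\end{equation}

Let $U\subset C\times C$ be the set of pairs of distinct points at which
$x_1,x_2$ are finite and the functions $z_i$, $w_i$, $z_i-w_i$, and $b-c$
are nonzero. It is open and symmetric, and it is nonempty because $z/w$ is
not constant. Consider a nonempty fiber of $(a,b)$ on $U$, say over
$(a_0,b_0)$. By \eqref{eq:solve}, the function $c$ takes a single value
$c_0$ on it, and $c_0\neq b_0$. For $(P_1,P_2)$ in this fiber,
\eqref{eq:key} says that $P_1$ is a zero of
\[
 \Psi=b_0w+c_0z
 -(1+\varepsilon x)^3\,g\Bigl(\frac{a_0-x}{1+\varepsilon x}\Bigr)\in\C(C).
\]
The last term is a polynomial of degree at most three in $x$, so the poles
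of $\Psi$ are bounded by $3q+3\iota q$. Moreover $\Psi\neq0$, because
$\Psi-\iota^*\Psi=(c_0-b_0)(z-w)$. This leaves at most six choices for
$P_1$.

By \eqref{eq:solve}, the point $P_1$ determines $x(P_2)$ and $z(P_2)$. These
determine $P_2$, since $z(\iota P_2)=w(P_2)\neq z(P_2)$. The fiber thus
consists of at most six ordered pairs, which give at most three points of
$\Sym^2C$. Hence $(a,b)$ is a cubic map on $J$.
\end{proof}

\section{Polarizations of types
\texorpdfstring{$(1,1)$ and $(1,3)$}{(1,1) and (1,3)}}\label{sec:13}

\begin{theorem}\label{thm:type11}
Every principally polarized abelian surface has a cubic map.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:standard}(i), one of Propositions~\ref{prop:product}
and~\ref{prop:jacobian} applies.
\end{proof}

\begin{theorem}\label{thm:type13}
Every abelian surface $A$ with a polarization of type $(1,3)$ has a cubic
map.
\end{theorem}

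\begin{proof}
Let $\pi:A\to J$ be the isogeny of Lemma~\ref{lem:standard}(iii). The kernel
of the dual isogeny $\pi^*:\Pic^0(J)\to\Pic^0(A)$ is generated by an element
$\eta$ of order three. Suppose that $J=E\times E'$ and that $\eta$ is pulled
back from one factor. Then $\Pic^0(A)\simeq\Pic^0(J)/\langle\eta\rangle$ is
a product of elliptic curves. So is its dual $A$, and
Theorem~\ref{thm:type11} applies.

In all other cases, Proposition~\ref{prop:product} or~\ref{prop:jacobian}
provides a pair $(a,b)$ adapted to $\eta$. Write $\divisor(b)=3D$. The
divisor $\pi^*D$ is principal, so $b=\beta^3$ for some $\beta\in\C(A)$. The
divisor $D$ is not principal, so $\beta\notin\C(J)$. Thus
$\C(A)=\C(J)(\beta)$, and
\[
 [\C(A):\C(a,\beta)]\leq[\C(J):\C(a,b)]=3 .
\]
Hence $(a,\beta)$ is a cubic map on $A$.
\end{proof}

\section{Polarizations of type \texorpdfstring{$(1,2)$}{(1,2)}}\label{sec:12}

This case goes back to Tokunaga and Yoshihara \cite{TokunagaYoshihara}; see
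also \cite{BPS}. We include the short argument.

\begin{theorem}\label{thm:type12}
Every abelian surface $A$ with a polarization $L$ of type $(1,2)$ has a
cubic map.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:type11} and Lemma~\ref{lem:standard}(ii), we may assume
that the pencil $|L|$ has no fixed component and a smooth general member.
That member is connected because $L$ is ample, and has genus three because
$L^2=4$. The generic member is therefore a smooth geometrically connected
curve $\Gamma$ of genus three over $\C(t)$, with function field $\C(A)$.

Since $L^2>0$, the pencil has a base point, which gives a $\C(t)$-rational
point $p$ of $\Gamma$. The divisor $K_\Gamma-p$ has degree three and at
least two independent sections. Their ratio $f$ is a nonconstant function of
degree at most three on $\Gamma$. Thus $[\C(A):\C(t,f)]\leq3$.
\end{proof}

\section{Polarizations of type \texorpdfstring{$(1,6)$}{(1,6)}}\label{sec:16}

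Let $L$ be a polarization of type $(1,6)$ on $A$. Take $\pi:A'\to A$ and $M$
as in Lemma~\ref{lem:standard}(iv), and write $\ker\pi=\{0,\tau\}$. Then
$M^2=6$ and $|M|\simeq\PP^2$. We shall send a point of $A$ to the member of
$|M|$ through its two preimages. This is the map that Moretti
\cite[\S3]{Moretti} obtains from the bundle $\pi_*M$, and it is also the one
used in \cite[Section~8]{HJY}.

\begin{lemma}\label{lem:component}
If $D$ and $D+\tau$ have a common component for some $D\in|M|$, then $A$ has
a polarization of type $(1,1)$, $(1,2)$, or $(1,3)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a common component, and let $N$ be the reduced curve
$\pi(\Gamma)$. Since $\pi$ is \'etale, $N'=\pi^*N$ is the reduced curve
$\Gamma\cup(\Gamma+\tau)$, so $N'\leq D$. Thus $N'$ and $M-N'$ are nef, and
\[
 0\leq2N^2=N'^2\leq M\cdot N'\leq M^2=6 .
\]
Hence $N^2\in\{0,2\}$. If $N^2=2$, then $N$ is a principal polarization. If
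$N^2=0$, put $k=L\cdot N=M\cdot N'>0$. From $0\leq(M-N')^2=6-2k$ we get
$k\in\{1,2,3\}$. The integral class $L-(6/k-1)N$ has square $2k$, and
\eqref{eq:type} applies.
\end{proof}

\begin{theorem}\label{thm:type16}
Every abelian surface $A$ with a polarization of type $(1,6)$ has a cubic
map.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:component} and Theorems~\ref{thm:type11},
\ref{thm:type13}, and~\ref{thm:type12}, we may assume that $D\cap(D+\tau)$
is finite for every $D\in|M|$. This set is $\tau$-invariant and has at most
$M^2=6$ points, so its image in $A$ has at most three points. The closed set
\[
 I=\{(y,D)\in A\times|M| : \pi^{-1}(y)\subset D\}
\]
therefore has at most three points over each point of $|M|$. In particular
$\dim I\leq2$.

The fiber of $I$ over $y\in A$ is cut out in the plane $|M|$ by two linear
equations, so it is a nonempty linear subspace. As $\dim I\leq2$, the two
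equations are independent for $y$ in a dense open set. On that set their
unique solution defines a morphism to $|M|\simeq\PP^2$ whose fibers have at
most three points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:irr}]
Theorem~\ref{thm:necessary} shows that (a) implies (b).
Theorems~\ref{thm:type11}, \ref{thm:type13}, \ref{thm:type12},
and~\ref{thm:type16} show that (b) implies (a). The corollary then follows
from \eqref{eq:bounds}.
\end{proof}

\section{Appendix: a lattice lemma}\label{sec:lattice}

We use two classical facts from reduction theory
\cite[Chapter~II, \S3]{Cassels}. A positive definite lattice of rank two has
a Gram matrix
$\left(\begin{smallmatrix}\alpha&\gamma\\ \gamma&\beta\end{smallmatrix}\right)$
with $2|\gamma|\leq\alpha\leq\beta$. A positive definite lattice of rank
three has a Gram matrix in which the product of the diagonal entries is at
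most twice the determinant.

The form $\Delta$ below is the analogue, for a polarization of any degree,
of Kani's refined Humbert invariant \cite{Kani}. Assertion (1) in the proof
appears for binary forms in \cite[proof of Lemma~9.1]{HJY}.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be an even lattice of signature $(1,s-1)$ with $1\leq s\leq4$,
and put $f(x)=x^2/2$. Assume that the greatest common divisor of the values
of $f$ divides $6$, and that $|\det\Lambda|\leq27(s-1)$ if $s\geq2$. Then
$f$ takes one of the values $1,2,3,6$.
\end{lemma}

\begin{proof}
Suppose not, and let $m=f(h)$ be the least positive value of $f$. Then $h$
is primitive, $m\geq4$, and $m\nmid6$. So $m$ does not divide all values of
$f$, and in particular $s\geq2$. Put
\[
 \Delta(x,y)=(h\cdot x)(h\cdot y)-2m\,(x\cdot y),\qquad
 \Delta(x)=\Delta(x,x)=(h\cdot x)^2-4mf(x).
\]
This is $-2m$ times the pairing of the orthogonal projections of $x$ and $y$
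to $h^\perp$. Hence $\Delta$ is a positive definite form on $\Lambda/\Z h$,
with
\begin{equation}\label{eq:det}
 \det\Delta=(2m)^{s-2}\,|\det\Lambda| .
\end{equation}
Call a class in $\Lambda/\Z h$ \emph{special} if, up to sign, it has a
representative $x$ with $f(x)=0$ and $h\cdot x=m$. We claim that:
\begin{enumerate}[(1)]
\item every nonzero class has $\Delta\geq m^2$;
\item every nonzero class that is not special has $\Delta\geq32$;
\item two linearly independent classes are not both special.
\end{enumerate}

Up to sign, a nonzero class has a representative $x$ such that $e=h\cdot x$
lies in $[0,m]$. Since $\Delta(x)>0$, we have $f(x)<m$, so $f(x)=-\nu$ with
$\nu\geq0$, and $(e,\nu)\neq(0,0)$. Then $f(h-x)=m-e-\nu<m$, which forces
$e+\nu\geq m$. Therefore
\[
 \Delta(x)=e^2+4m\nu\geq(2m-e)^2\geq m^2,
\]
which is (1). If $\nu=0$, then $e=m$ and the class is special. If $\nu\geq2$,
or if $\nu=1$ and $e\geq4$, then $\Delta(x)\geq32$. The only other case is
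$(m,e,\nu)=(4,3,1)$, and it is excluded because it gives $f(h+x)=6$. This
proves (2).

For (3), let $x,y$ represent independent classes, with $f(x)=f(y)=0$ and
$h\cdot x=h\cdot y=m$. The strict Cauchy--Schwarz inequality for $\Delta$
reads $|m^2-2m\,(x\cdot y)|<m^2$. Hence $f(x+y)=x\cdot y$ lies strictly
between $0$ and $m$, against the choice of $m$.

We now compare these estimates with \eqref{eq:det}.

If $s=2$, a generator of $\Lambda/\Z h$ has $\Delta\leq27$, so it is special.
Then $\Lambda$ has a basis $h,x$ with $f(Xh+Yx)=m(X^2+XY)$, and $m$ divides
all values of $f$. This was excluded above.

If $s=3$, then $\det\Delta\leq108m$. A reduced Gram matrix of $\Delta$ has
$\alpha\geq m^2$ and $\beta\geq32$ by (1)--(3), and
$\det\Delta\geq\alpha(\beta-\alpha/4)$. For $m\geq5$ this is at least
$\frac34\alpha\beta\geq24m^2>108m$. For $m=4$ we use that the expression
increases with $\alpha$ when $\alpha\leq\beta$, so it is at least
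$16\cdot28=448>432=108m$. Both cases are contradictory.

If $s=4$, then $\det\Delta\leq324m^2$, so some Gram matrix of $\Delta$ has
diagonal product at most $648m^2$. By (1)--(3) that product is at least
$32^2m^2=1024m^2$, a final contradiction.
\end{proof}

\end{document}
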